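# Sharp quantum limits to mass sensing in a gravitational field

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how precisely the mass of a quantum particle in a gravitational field can be estimated when the apparatus is optimized along with the probe. The apparatus may contain traps, mirrors, gratings and ancillas, but receives no energy from outside. In a field of strength at most $g$, we prove that the Quantum Fisher Information never exceeds $g^4(t+21t_0)^6/9\hbar^2$, where $t_0$ is fixed by the initial energy. The exponent and the leading constant are both attained. For an arbitrary bounded field, the semiclassical optimum over all apparatuses is the squared range of the classical action per unit mass, divided by $\hbar^2$. For position-resolved measurements, the range is taken over paths with a common endpoint. In a uniform field, such measurements reach exactly $4/(9-4\sqrt2)^2\approx36\%$ of the ultimate limit.

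## 1. Introduction

Quantum metrology bounds the precision of a sensor by the Quantum Fisher Information (QFI) of its output state. For a given device, finding this bound amounts to solving the dynamics. A limit that no device can beat requires, in addition, an optimization over the dynamics itself.

This paper carries out that optimization for the mass of a particle in a gravitational field. Seveso, Peri and Paris [1] computed the QFI for three configurations. They found growth as $t^4$ with the interrogation time in free fall, and as $t^2$ above a mirror or in a harmonic trap. They also showed that a uniform field adds nothing to the information obtained from the position of a freely falling particle. Later work examined the equivalence principle [2] and the joint estimation of $m$ and $g$ [3], again for specified dynamics.

Faster growth is known for related parameters. A $t^6$ term occurs when a falling clock is used to estimate $g$ [4] or a spin-dependent mass shift [5]. It originates in the cubic phase of free fall [6], which can be exposed by superposing a held and a falling wavepacket [7]. These results concern particular schemes. The standard general bound involves the spectral width of $\partial_mH$ [8], which is infinite here. For a fixed smooth Hamiltonian, the semiclassical QFI has been related to the variance of the derivative of the action [9, 10]. That relation does not give a bound over apparatuses, which may have structure on the scale of the de Broglie wavelength.

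Our contribution is a set of upper bounds valid for every passive apparatus, together with proofs that they are attained. To our knowledge no such bounds were available. They give a sharp operational form to the conjugacy between mass and proper time proposed by Greenberger [11]. The proofs use propagation observables in the spirit of maximal velocity estimates [12], and analytic continuation, which has been used both for such estimates [13] and, through bandwidth arguments, in metrology [14].

Section 2 fixes the figures of merit. Section 3 defines the model and solves two examples. Section 4 gives the general bound on the time scaling, and section 5 the optimum in an arbitrary field. Section 6 concludes. The proofs are in the appendices.

## 2. Quantum estimation theory

Let $\psi^m$ be a family of pure states. An unbiased estimator of $m$ based on $n$ repetitions has variance at least $1/nF$, where $F$ is the Fisher Information (FI) of the measurement. The FI is at most the QFI [15],

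$$F_Q=\limsup_{m'\to m}\frac{4\,(1-|\langle\psi^m,\psi^{m'}\rangle|^2)}{(m'-m)^2}. \tag{1}$$

For a differentiable family, $F_Q=4(\|\partial_m\psi\|^2-|\langle\psi,\partial_m\psi\rangle|^2)$.

We call a measurement *position-resolved* if its POVM elements commute with all bounded functions of position, and write $F_x$ for its FI. This covers position detection combined with any position-dependent readout of the internal state. For every bounded real function $\theta(x)$,

$$\hbar^2F_x\le4\,\|\hbar\,\partial_m\psi-i\theta\psi\|^2 . \tag{2}$$

Indeed, for a POVM element $\Pi$ the operator $\Pi\theta$ is self-adjoint. Hence $\partial_m\langle\psi,\Pi\psi\rangle=2\,\mathrm{Re}\langle\psi,\Pi(\partial_m\psi-i\theta\psi/\hbar)\rangle$, and the Cauchy–Schwarz inequality gives (2). If $\theta$ is constant, (2) also holds with $F_Q$ in place of $F_x$.

## 3. Quantum dynamics in a gravitational field

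The Hilbert space is $L^2(\Omega;\mathfrak h)$. The complement of the open set $\Omega\subset\mathbb R^d$ consists of perfect mirrors. The separable space $\mathfrak h$ describes internal levels and ancillas, including any purification of the probe. The Hamiltonian is

$$H_m=\frac{p^2}{2m}+m\phi(x)+V .$$

The gravitational potential $\phi$ is Lipschitz, and bounded unless stated otherwise. The operator $V\ge0$ is self-adjoint and commutes with bounded functions of $x$. The sum is defined as a quadratic form on $Q=H_0^1(\Omega;\mathfrak h)\cap D(V^{1/2})$, which we assume dense.

We call $(\Omega,\mathfrak h,V)$ a *passive apparatus*. No smoothness is required of it. It may contain clocks, batteries and measuring devices, whose energy is then part of $V$. Neither the apparatus nor the initial state $\psi$ depends on the unknown mass. The statistical model is $\psi_t=e^{-iH_mt/\hbar}\psi$, and $H$ denotes $H_m$ at the true mass.

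In the two examples below $d=1$, $\phi=gx$, and the spatial wavefunction is a normalized $f\in C_c^\infty$. The Hamiltonians are quadratic, and

$$F_Q=\frac{4}{\hbar^2}\mathrm{Var}(G),\qquad G=\int_0^t\Big(\frac{p(s)^2}{2m^2}-g\,x(s)\Big)ds,$$

with Heisenberg operators in the integrand.

### 3.1 Held and falling wavepackets

In free fall one finds (compare [5])

$$G=\frac{g^2t^3}{3}-\frac{gt^2p}{m}-gtx+\frac{tp^2}{2m^2}.$$

The first term is a number and drops out of the variance, which leaves the $t^4$ law of [1].

Following the idea of [7], let a harmonic trap act on one of two internal levels only, and prepare $f\otimes(|{\uparrow}\rangle+|{\downarrow}\rangle)/\sqrt2$. In the trapped level $\|Gf\|=O(t)$. In the other, $Gf=g^2t^3f/3+O(t^2)$. Therefore

$$F_Q=\frac{g^4t^6}{9\hbar^2}\,\big(1+O(1/t)\big). \tag{3}$$

### 3.2 A family of harmonic traps

Set $\hbar=m=g=1$. Let level $n\ge1$ be trapped with frequency $\omega_n=2^{-n}$ and populated with probability $w_n\propto2^{-\beta n}$, where $0<\beta<4$. Put $t_n=\min(t,2^n)$ and take $t\ge1$. Solving the Heisenberg equations in level $n$ gives $Gf=S_nf+O(t\,t_n)$, uniformly in $n$, with

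$$S_n=\omega_n^{-2}\int_0^t\big(\tfrac12\sin^2\omega_ns+1-\cos\omega_ns\big)\,ds\asymp t\,t_n^2 .$$

Thus $\langle G^2\rangle\lesssim\sum_nw_nt^2t_n^4\asymp t^{6-\beta}$. For large $t$, the levels with $2^n\ge t$ give a matching lower bound. Since $|\langle G\rangle|\lesssim t+t^{3-\beta}\log t$, we obtain

$$F_Q\asymp t^{6-\beta}.$$

Every exponent between 2 and 6 therefore occurs for a Hamiltonian with a countable eigenbasis. The argument in section 4 of [1], that such a basis limits the growth to $t^2$, needs a further hypothesis. The next section supplies one.

## 4. Time scaling of the QFI

No passive apparatus improves on (3), even by a constant factor.

**Theorem 1.** *Let $|\nabla\phi|\le g$ and $\psi\in D(H^2)$. Choose $E\ge(mg^2\hbar^2)^{1/3}$ such that*

$$\|H\psi\|,\ \|m\phi\psi\|\le E,\qquad\|H^2\psi\|,\ \|m\phi H\psi\|\le E^2,$$

*and put $t_0=2\sqrt{E/mg^2}$. Then, for every passive apparatus and every $t\ge0$,*

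$$F_Q\le\frac{g^4\,(t+21t_0)^6}{9\hbar^2}. \tag{4}$$

*If $\phi\ge-D$ with $D>0$, then also*

$$\sqrt{F_Q}\le\frac{2D(1+r)^3\,t}{\hbar}+\frac{4(1+r)^2}{r\,m},\qquad r=\sqrt{\frac{E}{mD}}. \tag{5}$$

*For probes of bounded support, both statements extend to unbounded $\phi$, including the uniform field.*

The proof is in appendix B. Physically, the particle cannot descend faster than in free fall. At time $s$ its Lagrangian per unit mass therefore lies, to leading order, between $0$ and $g^2s^2$. The difficulty is that for rough $V$ the kinetic energy need not have a finite variance, so this picture cannot be applied instant by instant.

By (5), a lower bound on the potential enforces quadratic growth, whatever the spectral type. For $N$ particles of equal mass, Theorem 1 applies in dimension $3N$ with $g$ replaced by $g\sqrt N$. The leading term becomes $N^2g^4t^6/9\hbar^2$. It is attained by putting the levels of section 3.1 in a GHZ state.

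## 5. Ultimate limits in an arbitrary field

Fix $t>0$, a bounded Lipschitz potential $\phi$, a nonempty compact source region $K$, and an energy per unit mass $e\ge\max_K\phi$. We consider the limit $\hbar\to0$, and let the apparatus and the probe depend on $\hbar$ in any way. Such a family is *admissible* if:

- the probe has spectral support in $H\le me_\hbar$, with $e_\hbar\to e$;
- for each $\delta>0$, the initial probability of lying farther than $\delta$ from $K$ tends to zero.

Let $\mathcal P_\delta$ be the set of Lipschitz paths $\gamma:[0,t]\to\mathbb R^d$ with

$$\mathrm{dist}(\gamma(0),K)\le\delta,\qquad\tfrac12|\dot\gamma|^2+\phi(\gamma)\le e+\delta\quad\text{a.e.}$$

With $S[\gamma]=\int_0^t(\tfrac12|\dot\gamma|^2-\phi(\gamma))\,ds$, define

$$\Delta=\lim_{\delta\downarrow0}\ \sup_{\gamma_1,\gamma_2\in\mathcal P_\delta}\big(S[\gamma_1]-S[\gamma_2]\big).$$

Define $\Delta_x$ in the same way, with the constraint $\gamma_1(t)=\gamma_2(t)$.

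**Theorem 2.** *For every admissible family and every choice of position-resolved measurements,*

$$\limsup_{\hbar\to0}\hbar^2F_Q\le\Delta^2,\qquad\limsup_{\hbar\to0}\hbar^2F_x\le\Delta_x^2 .$$

*If $d\ge3$, each bound is attained by an admissible family with two internal levels.*

The upper bounds are proved in appendix C and the attainment in appendix D. To Newtonian order, $S[\gamma]/c^2$ is the lag of proper time along $\gamma$. Thus $\Delta/c^2$ is the largest proper-time difference allowed by the energy budget, and $\Delta_x/c^2$ is the largest one between twins who meet at the end.

### 5.1 Uniform field

Release the particle at rest from the origin, so that $K=\{0\}$ and $e=\phi(0)=0$. Let the field be uniform in the region that can be reached. The semiclassical parameter is then $\hbar/mg^2t^3$.

Write the depth along a path as $gb(s)^2/2$, with $b\ge0$. Up to errors that vanish with $\delta$, the energy constraint gives $b(0)=0$, $|\dot b|\le1$ and

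$$g^2b^2|\dot b|\le\tfrac12|\dot\gamma|^2-\phi\le g^2b^2 .$$

If $b(t)=\beta$, then $b(s)\le\min(s,\beta+t-s)$, and so

$$\frac{g^2\beta^3}{3}\le S[\gamma]\le\frac{g^2}{3}\Big[\frac{(t+\beta)^3}{4}-\beta^3\Big].$$

The lower value is reached by waiting for a time $t-\beta$ and then falling. The upper value is reached by falling at once and bouncing vertically at time $(t+\beta)/2$. These two paths have the same endpoint, and their action difference is largest at $\beta=t/(2\sqrt2-1)$. Hence

$$\Delta=\frac{g^2t^3}{3},\qquad\Delta_x=\frac{2g^2t^3}{3(9-4\sqrt2)},\qquad\frac{\Delta_x^2}{\Delta^2}=\frac{4}{(9-4\sqrt2)^2}\approx0.358 .$$

In contrast with pure free fall [1], position-resolved measurements thus achieve the full $t^6$ scaling. An optimal scheme holds one arm and releases it late, while the other falls and bounces once.

### 5.2 Finite drop

Now let the potential be constant below the depth $h$, and let $t\ge t_h=\sqrt{2h/g}$. The Lagrangian per unit mass lies between $0$ and $\min(g^2s^2,2gh)$. The upper value is realized by falling and then moving horizontally at full speed, so

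$$\Delta=2gh\,\big(t-\tfrac23t_h\big).$$

This gives the exact crossover from $t^6$ to $t^2$. Its slope matches that of (5), with $D=gh$, as $r\to0$.

## 6. Conclusions

The ultimate QFI for passive mass sensing in a uniform field is $g^4t^6/9\hbar^2$ to leading order. In a general field, the semiclassical optimization over all probes, apparatuses and measurements reduces exactly to a classical problem of extremal action. The same reduction determines how much is lost by measuring position.

As in [1], the results concern noiseless local estimation with a mass-independent probe and an instantaneous readout. External driving is covered only if its source is included in the apparatus and in the energy budget. The corresponding limits with decoherence are not addressed here.

## Appendix A. Local identities

Take $\hbar=1$ and mass $\mu$. A bounded real Lipschitz function $w$ maps $Q$ into itself. The form $V[wu,u]$ is real, and nonnegative if $w\ge0$. Inserting $wu$ into the form of $H_\mu$ gives, for $u\in D(H_\mu)$,

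$$\frac{d}{ds}\langle u_s,wu_s\rangle=\int\big(\partial_sw\,|u_s|^2+\nabla w\cdot j\big),\qquad j=\frac{\mathrm{Im}\,u_s^\dagger\nabla u_s}{\mu}, \tag{A1}$$

and, if $w\ge0$,

$$\frac1{2\mu}\int w|\nabla u|^2\le\mathrm{Re}\langle wu,(H_\mu-\mu\phi)u\rangle+\frac1{2\mu}\int|\nabla w||u||\nabla u| . \tag{A2}$$

Let the true mass be 1, and put $\varepsilon=\mu-1$. Then $H_\mu-H=-\varepsilon\Lambda$, where $\Lambda$ is the form of $p^2/2\mu-\phi$. For $Z(s)=e^{isH_\mu}\psi_s$ and $\chi_s=e^{-isH_\mu}\chi$ with $\chi\in Q$,

$$\frac{d}{ds}\langle\chi,Z(s)\rangle=-i\varepsilon\,\Lambda[\chi_s,\psi_s]. \tag{A3}$$

For large $c$, the map $T_\mu=(H_\mu+c)^{-1}\Lambda$ from $Q$ to $L^2$ is norm-continuous in $\mu$. If $\psi\in D(H^2)$, integrating (A3) by parts gives

$$\frac{Z(t)-\psi}{\varepsilon}=-\big[e^{isH_\mu}T_\mu\psi_s\big]_0^t-i\int_0^te^{isH_\mu}T_\mu(H+c)\psi_s\,ds .$$

The right side converges in norm as $\mu\to1$, so the model is differentiable. Restoring $\hbar$, and evolving $\chi$ with $H$, we get

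$$\langle\chi_t,\hbar\,\partial_m\psi_t\rangle=i\int_0^t\ell[\chi_s,\psi_s]\,ds,\qquad\ell=\tfrac12p^2-\phi . \tag{A4}$$

## Appendix B. Proof of Theorem 1

Set $\hbar=m=g=1$, $a=t_0=2\sqrt E\ge2$, $\tau=s+a$ and $T=t+a$. Let $u$ be either $\psi$ or $H\psi/E$. In both cases $\|u\|\le1$ and $\|Hu\|,\|\phi u\|\le E$.

**Step 1: the particle does not outrun free fall.** The quantity $n=\langle u_s,(H-\phi)u_s\rangle$ satisfies $n\ge\frac12\|\nabla u_s\|^2$ and $n(0)\le a^2/2$. By (A1), $\dot n\le\sqrt{2n}$. Hence $\|\nabla u_s\|\le\tau$.

Put $y=(-\phi-\tau^2/2)_+$ and $Y=\|yu_s\|$. Apply (A1) to $y^2$, use $2|j|\le\tau|u_s|^2+|\nabla u_s|^2/\tau$, and then apply (A2) with $w=y$:

$$\frac{dY^2}{ds}\le-\tau\int y|u_s|^2+\frac1\tau\int y|\nabla u_s|^2\le\frac{2(Y^2+EY)}{\tau}+1 .$$

Consequently $R=(Y^2/\tau^2+1/\tau)^{1/2}$ obeys $\dot R\le E/\tau^2$. Since $R(0)^2\le a^2/16+1/a\le a^2/4$, we get $R\le a/2+a/4$. Thus

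$$Y\le\tfrac34a\tau .$$

**Step 2: a bound on the centred Lagrangian.** Let $\mu\ge3/4$ and $\lambda=aT/4$. Define

$$\omega=\tau^2/2+y,\qquad W=\omega+\phi\ge0,\qquad\Lambda_s=\Lambda-\tau^2/2=p^2/2\mu-W+y .$$

Suppose $\|\xi\|\le1$ and $\|H_\mu\xi\|\le\lambda$. By Cauchy–Schwarz, $|\Lambda_s[\xi,u_s]|\le AN+Y$, where

$$A^2=\int\frac1\omega\Big(\frac{|\nabla\xi|^2}{2\mu^2}+W|\xi|^2\Big),\qquad N^2=\int\omega\Big(\frac{|\nabla u_s|^2}{2}+W|u_s|^2\Big).$$

Apply (A2) with $w=\omega$, and use $\|\omega u_s\|\le M:=\tau^2/2+3a\tau/4$. This gives $N^2\le M^2+EM+\tau/2$, so

$$N\le M+\frac E2+\frac1{2\tau}\le\frac{\tau^2}2+a\tau\le\frac{3\tau^2}{2}.$$

Next apply (A2) to $\xi$ with $w=1/\omega$, for which $|\nabla w|\le\omega^{-2}$. This gives $A^2\le1+2\lambda/\mu\tau^2+2A/\mu\tau^3$, so

$$A\le1+\frac{\lambda}{\mu\tau^2}+\frac2{\mu\tau^3}.$$

Therefore $AN\le\tau^2/2+a\tau+2\lambda+4/\tau$. Since $4/\tau\le a\tau/2$, for $0\le s\le t$ we have

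$$|\Lambda_s[\xi,u_s]|\le b(\tau):=\tau^2/2+3aT . \tag{B1}$$

**Step 3: high energies average out.** Let $\chi$ be a unit vector with bounded spectral support for $H_\mu$. Write $\chi=\xi+H_\mu\eta$, where $\xi$ is the part with $|H_\mu|\le\lambda$ and $\eta$ lies in the complementary spectral subspace. Evolve these vectors with $H_\mu$. Then (B1) applies to both $\xi_s$ and $\lambda\eta_s$. Moreover,

$$\frac d{ds}\Lambda_s[\eta_s,\psi_s]=i\Lambda_s[H_\mu\eta_s,\psi_s]-i\Lambda_s[\eta_s,H\psi_s]-\tau\langle\eta_s,\psi_s\rangle .$$

Integrating this identity gives

$$\Big|\int_0^t\Lambda_s[\chi_s,\psi_s]ds\Big|\le\Big(1+\frac E\lambda\Big)\int_a^Tb\,d\tau+\frac{b(a)+b(T)+T^2/2}{\lambda}.$$

Here $E/\lambda=a/T\le1$ and $b\le7T^2/2$. The first term is at most $T^3/6+\frac{37}6aT^2$. The second is at most $30T/a\le\frac{15}4aT^2$. Their sum is at most

$$J=T^3/6+10aT^2 .$$

Such vectors $\chi$ are dense in the unit sphere, so (A3) yields

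$$\Big\|Z(t)-\psi+i\varepsilon\int_0^t\frac{\tau^2}2Z(s)\,ds\Big\|\le|\varepsilon|J .$$

The same bound holds at all earlier times. Project orthogonally to $\psi$ and apply Gronwall's inequality:

$$\big(1-|\langle\psi_t^\mu,\psi_t\rangle|^2\big)^{1/2}\le|\varepsilon|\,J\,e^{|\varepsilon|T^3/6}. \tag{B2}$$

By (1), $\sqrt{F_Q}\le2J\le(T+20a)^3/3$, which is (4).

**Potentials bounded below.** Repeat steps 2 and 3 with the constant $D$ in place of $\tau^2/2$, and with $\lambda=rD$. Now $y=0$ and $\omega=D$, so $N\le D(1+r)$ and $A\le1+r$. Hence $b=D(1+r)^2$ and $J=(1+r)bt+2b/\lambda$. This gives (5).

**Unbounded potentials.** We define the evolution as the limit of the evolutions with $\phi_L=\max(-L,\min(\phi,L))$. If $\psi$ has bounded support, then $H\psi$ and $H^2\psi$ do not depend on $L$ once $L$ is large.

For each mass, the momentum estimate of step 1 and (A1) bound $\|\,|x|\psi_s^L\|$, and hence $\|\phi\psi_s^L\|$, uniformly in $L$. Both estimates extend to initial states in $Q$ by density. For $L'>L$ we have $|\phi_L-\phi_{L'}|\le\phi^2/L$, and therefore $\frac d{ds}\|\psi_s^L-\psi_s^{L'}\|^2=O(1/L)$. So the limit exists. By Duhamel's formula it is the usual evolution in the examples of section 3. Inequality (B2) and its analogue for (5) do not involve $L$, so they pass to the limit. ∎

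## Appendix C. Upper bounds in Theorem 2

Set $m=1$, and let $g$ be the Lipschitz constant of $\phi$. Both bounds follow from one estimate.

**Proposition.** *Let $\theta$ be real and smooth, and bounded together with its derivatives. Suppose that, for some $\delta_0>0$, $|S[\gamma]-\theta(\gamma(t))|\le\kappa$ for all $\gamma\in\mathcal P_{\delta_0}$. Then every admissible family satisfies*

$$\limsup_{\hbar\to0}\|\hbar\,\partial_m\psi_t-i\theta\psi_t\|\le\kappa .$$

*Proof.* Put $c=1+\sup|\phi|$ and $\|u\|_1^2=\langle u,(H+c)u\rangle$. Then $|\ell[u,v]|\le C\|u\|_1\|v\|_1$. For $w$ bounded in $C^2$, we also have $\|[H,w]u\|\le C\hbar\|u\|_1$. All constants are independent of $\hbar$ and of the apparatus.

Fix $\delta>0$ with $\delta+gt\sqrt{2\delta}\le\delta_0$. Let $P$ be the spectral projection on $H\le e+\delta$. The operator $B=P\ell P$ is bounded uniformly in $\hbar$. Take $\hbar$ so small that $e_\hbar\le e':=e+\delta/2$.

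**Step 1: a complex shift of the mass.** For $\chi\in\mathrm{Ran}(1-P)$ with bounded spectral support, define

$$X[\chi,\psi]=\int_0^\infty\ell\big[e^{-r(H-e')}\chi,\;e^{r(H-e')}\psi\big]\,dr .$$

The integrand is $O((1+r^{-1/2})e^{-r\delta/4})\|\chi\|$, so $|X|\le C\|\chi\|$. Differentiating it in $r$ shows that $X[H\chi,\psi]-X[\chi,H\psi]=\ell[\chi,\psi]$. Equivalently, $\hbar\frac d{ds}X[\chi_s,\psi_s]=i\ell[\chi_s,\psi_s]$. Such vectors therefore contribute $O(\hbar)$ to (A4), and

$$\hbar\,\partial_m\psi_t=\partial_z\Psi_t\big|_{z=0}+O(\hbar),\qquad\Psi_s(z)=e^{-is(H/\hbar-zB)}\psi . \tag{C1}$$

The vector $\Psi_s(z)$ lies in $\mathrm{Ran}P$, is entire in $z$, and has norm at most $e^{s\|B\||\mathrm{Im}z|}$.

**Step 2: local energy estimates.** Fix $z$. The limits below are uniform for $s\in[0,t]$ and for $w$ in bounded subsets of $C^2$. Let $f$ be continuous, equal to 1 below $e'$ and to 0 above $e+\delta$.

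On $\mathrm{Ran}P$, any polynomial in $H$ differs by $O(\hbar)$ from the same polynomial in $H-\hbar zB$, which commutes with the evolution. Approximating $f$ uniformly by polynomials gives $f(H)\Psi_s=\Psi_s+o(1)$. Similarly, $\|[w,(H+c)^{-1}]\|=O(\hbar)$ implies $\|[w,f(H)]\|\to0$. Hence $\|(1-P)w\Psi_s\|\to0$. Since $\|Hw\Psi_s\|$ is bounded, it follows that

$$\|(1-P)w\Psi_s\|_1\to0 .$$

Write $\rho=|\Psi_s|^2$, $j=\mathrm{Re}\,\Psi_s^\dagger p\Psi_s$ and $k=\frac12|p\Psi_s|^2$, so that $|j|^2\le2\rho k$. The last limit has two consequences:

$$\langle w\Psi_s,B\Psi_s\rangle=\ell[w\Psi_s,\Psi_s]+o(1)=\int w(k-\phi\rho)+o(1), \tag{C2}$$

$$\int w^2k\le\langle w\Psi_s,(H-\phi)w\Psi_s\rangle+o(1)\le\int w^2(e+\delta-\phi)\rho+o(1). \tag{C3}$$

By uniform approximation, $w^2$ in the outer members of (C3) may be replaced by any nonnegative bounded Lipschitz function.

**Step 3: growth in the imaginary direction.** Write $\mathrm{Im}z=-\sigma y$ with $y>0$ and $\sigma=\pm1$. Introduce the speed limit $\nu(x)=(2(e-\phi)_++2\delta)^{1/2}$, which is bounded, Lipschitz and positive. For $-1\le s\le t$, define

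$$\Phi_0(x,s)=\sup\Big\{\sigma\!\int_s^t\!\big(\tfrac12|\dot\gamma|^2-\phi(\gamma)\big)-\sigma\theta(\gamma(t))\ :\ \gamma(s)=x,\ |\dot\gamma|\le\nu(\gamma)\Big\}.$$

A path that starts in $K$ and obeys this limit has speed at most $\sqrt{2\delta}$ wherever $\phi>e$. It therefore keeps $\phi\le e+gt\sqrt{2\delta}$ on $[0,t]$, and belongs to $\mathcal P_{\delta_0}$. Thus $\Phi_0(\cdot,0)\le\kappa$ on $K$.

Writing $\dot\gamma=\nu(\gamma)\alpha$ with a control $|\alpha|\le1$, Gronwall's inequality shows that $\Phi_0$ is bounded and Lipschitz. Following a constant control for a short time gives the dynamic programming inequality [16]

$$\partial_s\Phi_0+\mathcal H(x,\nabla\Phi_0)\le0\ \text{ a.e.},\qquad\mathcal H(x,q)=\max_{|v|\le\nu(x)}\big[q\cdot v+\sigma(\tfrac12|v|^2-\phi(x))\big].$$

The function $\mathcal H$ is convex in $q$, and Lipschitz in $x$ for bounded $q$. For any $\eta>0$, mollification (one-sided in time) thus gives a smooth $\Phi$ on $\mathbb R^d\times[0,t]$, with bounded derivatives, such that

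$$|\Phi-\Phi_0|\le\eta,\qquad\partial_s\Phi+\mathcal H(x,\nabla\Phi)\le\eta .$$

With $\zeta=(\sigma+|q|/\nu)_+$, we have the pointwise inequality

$$q\cdot j+\sigma(k-\phi\rho)\le\mathcal H(x,q)\,\rho+\zeta\,(k-\tfrac12\nu^2\rho). \tag{C4}$$

If $\zeta>0$, this follows from $|j|\le\nu\rho/2+k/\nu$, by choosing $v$ of length $\nu$ along $q$. If $\zeta=0$, then $\sigma=-1$ and $|q|\le\nu$, and it follows from $q\cdot j-k\le|q|^2\rho/2$, by choosing $v=q$.

Now take $w=e^{2y\Phi}$. The continuity equation and (C2) give

$$\frac d{ds}\int w\rho=2y\int w\big[\rho\,\partial_s\Phi+\nabla\Phi\cdot j+\sigma(k-\phi\rho)\big]+o(1).$$

Apply (C4) with $q=\nabla\Phi$. Then apply (C3) with the weight $w\zeta$, noting that $\nu^2/2\ge e+\delta-\phi$. The right side is at most $2y\eta\int w\rho+o(1)$.

Initially $\rho$ concentrates on $K$, and at the final time $\Phi_0=-\sigma\theta$. Integrating, and letting $\hbar\to0$ and then $\eta\to0$, we obtain

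$$\limsup_{\hbar\to0}\|e^{-iz\theta}\Psi_t(z)\|\le e^{\kappa|\mathrm{Im}z|}.$$

For real $z$ this holds by unitarity.

**Step 4: Bernstein's inequality.** Choose unit vectors $\chi_\hbar$ such that $\varphi_\hbar(z)=\langle\chi_\hbar,e^{-iz\theta}\Psi_t(z)\rangle$ satisfies

$$|\varphi_\hbar'(0)|=\big\|\partial_z\Psi_t|_{z=0}-i\theta\psi_t\big\| .$$

These entire functions are locally uniformly bounded. By Montel's theorem, a subsequence that realizes $\limsup|\varphi_\hbar'(0)|$ converges locally uniformly to an entire $\varphi$ with $|\varphi(z)|\le e^{\kappa|\mathrm{Im}z|}$.

Bernstein's inequality [17] states that an entire function of exponential type at most $\kappa$, bounded by 1 on the real axis, has derivative bounded by $\kappa$ there. Hence $|\varphi'(0)|\le\kappa$, and (C1) completes the proof. ∎

**Choice of $\theta$.** For the QFI, let $\theta$ be the midpoint of the range of $S$ on $\mathcal P_{\delta_0}$. Then $\kappa\to\Delta/2$ as $\delta_0\to0$, and (2) gives the first bound.

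For $F_x$, fix $\Delta'>\Delta_x$. Choose $\delta_0$ such that paths in $\mathcal P_{2\delta_0}$ with a common endpoint differ in action by at most $\Delta'$. Let $\gamma_1,\gamma_2\in\mathcal P_{\delta_0}$ and $r=\gamma_1(t)-\gamma_2(t)$. If $|r|$ is small, the path $\gamma_2(s)+sr/t$ lies in $\mathcal P_{2\delta_0}$, and its action differs from $S[\gamma_2]$ by $O(|r|)$. Since all actions are bounded, there is an $L$ such that, for all pairs,

$$S[\gamma_1]-S[\gamma_2]\le\Delta'+L|\gamma_1(t)-\gamma_2(t)| .$$

The Lipschitz function

$$\theta(x)=\sup_{\gamma\in\mathcal P_{\delta_0}}\big(S[\gamma]-L|x-\gamma(t)|\big)-\Delta'/2$$

therefore satisfies $|S[\gamma]-\theta(\gamma(t))|\le\Delta'/2$. Mollifying it, and cutting it off outside the bounded set of endpoints, increases this bound by an arbitrarily small amount. The Proposition and (2) give the second bound. ∎

## Appendix D. Attainment of the bounds

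Keep $m=1$. Choose $\gamma_1,\gamma_2\in\mathcal P_\delta$ whose action difference is within $\delta$ of the supremum, with a common endpoint in the case of $\Delta_x$. Extend them by constants and mollify. By convexity, this preserves the energy constraint up to a small error, and it changes the actions arbitrarily little.

For $d\ge3$, embeddings of an interval are dense in $C^1$ [18]. We may therefore assume that each $\gamma_n$ is a smooth embedded arc in $\mathcal P_{2\delta}$ with nonvanishing velocity. A small translation restores the common endpoint.

**The apparatus.** Put $e_*=e+3\delta$. Near the arc $\gamma=\gamma_n$, choose a smooth function $U$ with

$$U(\gamma)=e_*-\tfrac12|\dot\gamma|^2,\qquad\nabla U(\gamma)=-\ddot\gamma .$$

This is possible in tubular coordinates, because the two conditions agree in the tangential direction. On the arc, $U-\phi\ge\delta$. Multiplying $U-\phi$ by a cutoff equal to 1 near the arc gives a Lipschitz potential $V_n\ge0$. Let $V_n$ act on the internal level $|n\rangle$.

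**The probe.** Let $u_s$ solve the Schrödinger equation in level $n$ with final value

$$u_t=(\pi\hbar)^{-d/4}\exp\Big(-\frac{|x-\gamma(t)|^2}{2\hbar}+\frac{i\,\dot\gamma(t)\cdot x}{\hbar}\Big).$$

We have $|\nabla(\phi+V_n)(x)+\ddot\gamma(s)|\le C|x-\gamma(s)|$ almost everywhere. Ehrenfest's equations then show that $\Gamma=\|(x-\gamma)u_s\|^2+\|(p-\dot\gamma)u_s\|^2$ obeys $|\dot\Gamma|\le C\Gamma$. Hence $\Gamma=O(\hbar)$ on $[0,t]$. It follows that, for all $\chi\in Q$,

$$\ell[\chi,u_s]=\big(\tfrac12|\dot\gamma|^2-\phi(\gamma)\big)\langle\chi,u_s\rangle+O(\sqrt\hbar)\|\chi\|_1,\qquad H[\chi,u_s]=e_*\langle\chi,u_s\rangle+O(\sqrt\hbar)\|\chi\|_1 .$$

Take $\chi$ in the second relation to be the part of $u_s$ with $H>e_*+\delta$. This shows that this part is $O(\sqrt\hbar)$ in the norm $\|\cdot\|_1$.

Let $\psi$ be the normalized projection of $(u_0^{(1)}|1\rangle+u_0^{(2)}|2\rangle)/\sqrt2$ on $H\le e_*+\delta$. The first relation and (C1), applied with this energy budget, give

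$$\psi_t=\frac1{\sqrt2}\sum_nu_t^{(n)}|n\rangle+o(1),\qquad\hbar\,\partial_m\psi_t=\frac i{\sqrt2}\sum_nS[\gamma_n]\,u_t^{(n)}|n\rangle+o(1).$$

Thus $\hbar^2F_Q\to(S[\gamma_1]-S[\gamma_2])^2$.

**The readout.** If the endpoints coincide, measure

$$\Sigma=i\,e^{i(\dot\gamma_1(t)-\dot\gamma_2(t))\cdot x/\hbar}\,|1\rangle\langle2|+\text{h.c.}$$

This observable commutes with position and has eigenvalues $\pm1$. The preceding formulas give $\langle\Sigma\rangle\to0$ and $\hbar\,\partial_m\langle\Sigma\rangle\to S[\gamma_1]-S[\gamma_2]$. Its FI is $(\partial_m\langle\Sigma\rangle)^2/(1-\langle\Sigma\rangle^2)$, so $\hbar^2F_x\to(S[\gamma_1]-S[\gamma_2])^2$.

Finally, let $\delta\to0$ sufficiently slowly as $\hbar\to0$. This produces admissible families that attain $\Delta^2$ and $\Delta_x^2$. ∎
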